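# Infinitely many embedded solitons and kinks for general dispersion and in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfimov, Medvedeva and Pelinovsky conjectured that a wave equation with one short-wave resonance has an infinite sequence of localized solutions if the nearest complex singularities of its limiting solution are a pair $\pm\alpha+i\beta$, $\alpha\neq0$. A proof is known for one fourth-order differential equation. We prove the conjecture for general smooth dispersion relations and for poles, algebraic branch points and logarithmic branch points, and we extend it to radial waves in every dimension. The Stokes constant is always positive, and the phase in the quantization law does not depend on the dispersion. The theorem settles the conjectured existence of travelling kinks in the nonlocal double sine-Gordon equation and in the cubic–quintic Klein–Gordon lattice. It also gives infinitely many radial embedded solitons of a cubic–quintic Schrödinger equation in $\mathbb R^d$.

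## Introduction

Solitons and kinks describe pulses in optical media, flux quanta in Josephson junctions and defects in lattices. A wave that is resonant with a linear mode normally radiates, and an exactly localized solution survives only at exceptional parameter values. Such solutions are known as embedded solitons [2].

Travelling waves of Korteweg–de Vries and Klein–Gordon type equations, and standing waves of nonlinear Schrödinger equations, lead to

$$L_\varepsilon u=F(u),\qquad L_\varepsilon=-\varepsilon^{-2}\ell(\varepsilon|\nabla|),\qquad x\in\mathbb R^d. \tag{1}$$

Here $\ell(p)=p^2+O(p^4)$, so the formal limit $\varepsilon\to0$ is $\Delta\tilde u=F(\tilde u)$. Let $u_\infty$ be the state at infinity and $\mu^2=F'(u_\infty)$. The resonances are the real roots of

$$D(k):=\mu^2+\varepsilon^{-2}\ell(\varepsilon k)=0. \tag{2}$$

Alfimov, Medvedeva and Pelinovsky [1] considered $d=1$ and a single pair of roots. They predicted infinitely many embedded solitons when the singularities of $\tilde u$ nearest to the real axis are $\pm\alpha\pm i\beta$ with $\alpha\ne0$. Their evidence was a heuristic solvability condition and numerical computations for three models; see also [4]. A related mechanism for symplectic maps appears in [3].

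The only proof that we know in the literature is due to Baldomá, Guardia and Pelinovsky [5]. It treats a fourth-order equation with quadratic–cubic nonlinearity, whose limiting solution has simple poles. That paper leaves branch points and infinite-dimensional problems, such as advance-delay equations, for future work. A related sequence for a fifth-order KdV equation is obtained in [6] by complex matching and numerics. In two dimensions, embedded solitons protected by a symmetry mismatch were computed in [7].

This leaves the following question. *Does the mechanism of [1] work for general dispersion, for branch points, and in more than one space dimension?* We show that it does. The proof uses no phase space, so differential, lattice and integral equations are treated together.

Several ideas are taken from earlier work. The resonance is removed by one scalar unknown, as in Beale's construction of generalized solitary waves [8]. The inner limit at a complex singularity is classical [9]. Akylas and Yang [10] computed exponentially small tails formally from a Volterra equation in the wavenumber domain. Sign arguments for Stokes constants of particular maps appear in [11].

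## Main result

We make three assumptions.

**(a) Dispersion.** The function $\ell$ is real, even and smooth, and $\ell(p)=p^2+O(p^4)$. It has exactly one positive zero $p_0$, and $\ell'(p_0)<0$. The function $\ell$ and its derivatives grow at most polynomially. The function $1/\ell$ and all its derivatives are bounded on $[p_0+1,\infty)$.

**(b) Limiting wave.** The function $F$ is meromorphic in $\mathbb C$ and real on $\mathbb R$, with $F(u_\infty)=0$ and $\mu^2>0$. The equation $\Delta\tilde u=F(\tilde u)$ has a solution of one of two kinds:

- a radial *soliton*, which tends to $u_\infty=0$;
- an odd *kink*, which tends to $\pm u_\infty$, in which case $d=1$ and $F$ is odd.

We call a function *symmetric* if it is radial in the first case and odd in the second, and we identify it with its even or odd profile on $\mathbb R$. We assume that $\mathcal L=\Delta-F'(\tilde u)$ has no nonzero symmetric $L^2$ function in its kernel. For $d=1$ this is automatic, because $\tilde u'$ has the wrong parity.

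**(c) Singularities.** The profile $\tilde u$ continues analytically to the strip $|\operatorname{Im}z|\le\beta$, avoiding the poles of $F$, except at four points $\pm\alpha\pm i\beta$ with $\alpha,\beta>0$. Put $z_+=\alpha+i\beta$ and $\zeta=i(z-z_+)$, so that $|\arg\zeta|\le\pi/2$ in the strip. For some $c\in\mathbb C\setminus\{0\}$, uniformly for small complex $t$,

$$\zeta^{s}F\big(\tilde u(z)-c\,\zeta^{2-s}t\big)\to c\,f_s(t)\qquad\text{as } z\to z_+ . \tag{3}$$

Here

$$f_s(t)=\big(1+(s-1)(s-2)t\big)^{s/(s-2)}\quad(s\ne2),\qquad f_2(t)=e^{2t},$$

and either $1<s\le2$, or $s=2m/(m-1)$ with an integer $m\ge2$.

Condition (3) expresses the usual dominant balance. Substitution into the limiting equation verifies it in the following cases.

| Nonlinearity | Profile near $z_+$ | $s$ | $c$ |
|---|---|---|---|
| $F\sim F_0u^m$ as $u\to\infty$, $m\ge2$ | $\tilde u\sim B\zeta^{2-s}$ | $\frac{2m}{m-1}$ | $-(s-1)(s-2)B$ |
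| $F\sim F_0(u-u_*)^{-m}$ as $u\to u_*$, $m\ge2$ | $\tilde u-u_*\sim B\zeta^{2-s}$ | $\frac{2m}{m+1}$ | $-(s-1)(s-2)B$ |
| $F\sim F_0e^{\sigma u}$ as $\operatorname{Re}\sigma u\to\infty$ | $\tilde u=c\log\zeta+\text{const}+o(1)$ | $2$ | $-2/\sigma$ |

By (a), for small $\varepsilon$ Eq. (2) has one positive root $k_\varepsilon=p_0/\varepsilon+O(\varepsilon)$. Let $\nu=d/2-1$ for solitons and $\nu=1/2$ for kinks, and set

$$\vartheta=\frac{\pi\nu}{2}+\frac\pi4,\qquad \varphi=\arg c+\frac{d-1}{2}\arg z_+-\vartheta,\qquad \varphi_0=\frac\pi2-\varphi. \tag{4}$$

Fix $M=d+2$. Let $X_j$ be the space of real symmetric functions $f$ with $\langle x\rangle^jf\in H^M(\mathbb R^d)$, where $\langle x\rangle=(1+|x|^2)^{1/2}$.

**Theorem.** *Under (a)–(c) there are $\varepsilon_0,\delta_0>0$ and a continuous real function $A$ on $(0,\varepsilon_0)$ with the following properties.*

*(i) Eq. (1) has a symmetric solution with $\|u-\tilde u\|_{X_2}\le\delta_0$ if and only if $A(\varepsilon)=0$. This solution is unique, $\|u-\tilde u\|_{X_2}=O(\varepsilon^2)$, and $u-\tilde u$ decays faster than any power of $|x|$.*

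*(ii) There is a constant $S>0$, depending only on $\ell$ and $s$, such that as $\varepsilon\to0$*

$$A(\varepsilon)=\Lambda e^{-\beta k_\varepsilon}\big[S\cos(\alpha k_\varepsilon+\varphi)+o(1)\big],\qquad \Lambda=\sqrt{8\pi}\,|c|\,|z_+|^{\frac{d-1}2}\varepsilon^{1-s}. \tag{5}$$

*(iii) For every large integer $n$ the solution in (i) exists at some $\varepsilon=\varepsilon_n$ with*

$$\alpha k_{\varepsilon_n}=n\pi+\varphi_0+o(1). \tag{6}$$

*Conversely, along any sequence $\varepsilon\to0$ for which that solution exists, the distance from $\alpha k_\varepsilon-\varphi_0$ to $\pi\mathbb Z$ tends to zero.*

Part (iii) follows from (i), (ii) and the intermediate value theorem. In [1] the phase was allowed to depend on $L_\varepsilon$. Formula (4) shows that for operators of the form (1) it depends only on the limiting wave.

## Justification

We prove (i) in Step 1. Steps 2–4 construct and analyse an approximate solution with exponentially small residual, and Step 5 derives (5). Constants $C$ do not depend on $\varepsilon$.

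### Step 1. Reduction to one equation

Let $\mathcal J(t)=t^{1/2}J_\nu(t)$. For symmetric $f$ we use the Hankel transform and its inverse,

$$\hat f(k)=\int_0^\infty f(r)\,r^{\frac{d-1}2}\mathcal J(kr)\,dr,\qquad r^{\frac{d-1}2}f(r)=\int_0^\infty\hat f(k)\,\mathcal J(kr)\,dk .$$

The function $\hat f$ is a constant multiple of $k^{(d-1)/2}$ times the Fourier transform. On frequencies $k\ge1$, the norm of $X_j$ is equivalent to $\sum_{i\le j}\|k^M\partial_k^i\hat f\|_{L^2}$.

Fix a real $\eta\in C_c^\infty(-1,1)$ with $\eta(0)=1$, and define $e_\varepsilon$ by $\hat e_\varepsilon(k)=\eta(k-k_\varepsilon)$. Put

$$V_0=\mu^2-F'(\tilde u),\qquad N(w)=F(\tilde u+w)-F(\tilde u)-F'(\tilde u)w,$$

$$G(w)=V_0w-N(w)+(L_\varepsilon-\Delta)\tilde u .$$

For $u=\tilde u+w$, the modified equation $L_\varepsilon u-F(u)=-Ae_\varepsilon$ reads

$$(\mu^2-L_\varepsilon)w=G(w)+Ae_\varepsilon. \tag{7}$$

**Lemma 1.** *For small $\delta_0$ and $\varepsilon$, Eq. (7) has a unique solution $(w,A)$ with $\|w\|_{X_2}\le\delta_0$. It is continuous in $\varepsilon$, $\|w\|_{X_2}=O(\varepsilon^2)$, and $w\in X_j$ for all $j$. If $\|w_1\|_{X_2}\le\delta_0$ and $(\mu^2-L_\varepsilon)w_1=G(w_1)+\mathcal E$ with $\mathcal E\in X_3$, then*

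$$\|w-w_1\|_{X_2}\le C\|\mathcal E\|_{X_3}. \tag{8}$$

*Proof.* Let $R_0=(\mu^2-\Delta)^{-1}$, and define $R_\varepsilon$ by

$$\widehat{R_\varepsilon f}(k)=\frac{\hat f(k)-\hat f(k_\varepsilon)\eta(k-k_\varepsilon)}{D(k)} .$$

Eq. (7) is equivalent to $w=R_\varepsilon G(w)$ together with $A=-\widehat{G(w)}(k_\varepsilon)$. We claim that

$$\|R_\varepsilon-R_0\|_{X_3\to X_2}\le C\varepsilon .$$

On $|k-k_\varepsilon|\ge1$, assumption (a) shows that the multiplier $1/D-1/(\mu^2+k^2)$ and its first two derivatives are $O(\varepsilon)$. On $|k-k_\varepsilon|\le2$, the function $(k-k_\varepsilon)/D$ and its derivatives are $O(\varepsilon)$. There we also use Hardy's inequality $\|\psi/(k-k_\varepsilon)\|_{H^2}\le C\|\psi\|_{H^3}$ for $\psi(k_\varepsilon)=0$. A partition of unity proves the claim.

The functions $V_0$ and $F(\tilde u)$ decay exponentially with all their derivatives. Hence $\|(L_\varepsilon-\Delta)\tilde u\|_{X_3}=O(\varepsilon^2)$ and $R_0V_0$ is compact on $X_2$. By (b), $1-R_0V_0$ is invertible. Since $H^M$ is an algebra, $N$ maps the ball of radius $\delta_0$ in $X_2$ into $X_4$ with Lipschitz constant $O(\delta_0)$. Therefore

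$$w\mapsto(1-R_0V_0)^{-1}\big[R_\varepsilon G(w)-R_0V_0w\big]$$

is a uniform contraction of that ball, and its value at $0$ is $O(\varepsilon^2)$. The fixed point is continuous in $\varepsilon$ because $R_\varepsilon$ is strongly continuous.

For fixed $\varepsilon$ and $j\ge2$, $G$ maps $X_j$ into $X_{j+2}$ and $R_\varepsilon$ maps $X_{j+2}$ into $X_{j+1}$. Thus $w\in X_j$ for all $j$.

Finally, the transform of $G(w_1)+\mathcal E$ equals $D\hat w_1$ and so vanishes at $k_\varepsilon$. Hence $w_1=R_\varepsilon(G(w_1)+\mathcal E)$, and the contraction estimate gives (8). ∎

Lemma 1 defines $A(\varepsilon)$ and proves part (i).

### Step 2. A problem without resonance

Fix a smooth even function $\chi$ with $0\le\chi\le1$, equal to $1$ for $|p|\le3p_0/4$ and supported in $(-p_0,p_0)$. Put

$$a(p)=\chi(p)\,p^2/\ell(p)=1+p^2a_1(p),$$

so that $a\ge0$. We solve

$$\Delta u_1=a(\varepsilon|\nabla|)F(u_1),\qquad\text{which implies}\qquad L_\varepsilon u_1=\chi(\varepsilon|\nabla|)F(u_1). \tag{9}$$

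Let $\Pi=\{|\operatorname{Im}z|<\beta-\lambda\varepsilon\}$ with $\lambda\ge1$. Let $\rho(z)$ be the minimum of $1$ and the distance from $z$ to the four singularities. Then $\rho\ge\lambda\varepsilon$ in $\Pi$ for small $\varepsilon$. For real symmetric $f$ analytic in $\Pi$, set

$$\|f\|_\sigma=\sup_\Pi\,\rho^\sigma\langle z\rangle^{J}|f|,\qquad J=d+4 .$$

**Lemma 2.** *For large $\lambda$ and small $\varepsilon$, Eq. (9) has a solution $u_1=\tilde u+w_1$ with $\|w_1\|_s\le C_0\varepsilon^2$, where $C_0$ does not depend on $\lambda$.*

*Proof.* All constants in this proof are independent of $\lambda$.

*Bounds on $F$.* The limiting equation, integrated along vertical segments, shows that $\tilde u$ approaches its limits exponentially throughout the strip. By (3) and Cauchy's estimates,

$$\|F(\tilde u)\|_s+\|V_0\|_2\le C,\qquad F'(\tilde u)=-\big(s(s-1)+o(1)\big)\zeta^{-2}\quad(z\to z_+).$$

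Moreover, for some $\delta>0$ and all $|w|\le\delta\rho^{2-s}$,

$$|F'(\tilde u+w)|\le C\rho^{-2},\qquad |F''(\tilde u+w)|\le C\rho^{s-4}. \tag{10}$$

*The multiplier $a_1$.* The function $a_1(|\xi|)$ is smooth and equals $-|\xi|^{-2}$ for large $\xi$. It is therefore the Fourier transform of an integrable kernel $\kappa$ with finite moments of all orders. We have

$$a_1(\varepsilon|\nabla|)f(z)=\int_{\mathbb R^d}\kappa(y)f(z_y)\,dy,\qquad z_y^2=(z-\varepsilon y_1)^2+\varepsilon^2|y'|^2, \tag{11}$$

where $y=(y_1,y')$, and $z_y=z-\varepsilon y$ if $d=1$.

The quantity $(\operatorname{Im}\sqrt t)^2=(|t|-\operatorname{Re}t)/2$ does not increase when a positive number is added to $t$. Hence $z_y\in\Pi$.

Let $m_1\le m_2$ be the two numbers $|z_y\pm z|$. Then $m_1m_2\le2\varepsilon|z||y|+\varepsilon^2|y|^2$ and $m_2\ge|z|$, which gives $m_1\le3\varepsilon|y|$. So $\rho(z)/\rho(z_y)$ and $\langle z\rangle/\langle z_y\rangle$ are at most $1+3|y|$. It follows that $a_1(\varepsilon|\nabla|)$ is uniformly bounded in $\|\cdot\|_s$.

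*The inverse of $\mathcal L$.* We claim that

$$\|\mathcal L^{-1}f\|_s\le C\|f\|_{s+2}. \tag{12}$$

Let $\psi=\mathcal L^{-1}f$. On the real axis, the Fredholm alternative in the sup norm with weight $\langle x\rangle^J$ gives $|\psi|+|\psi'|\le C\|f\|_{s+2}\langle x\rangle^{-J}$. The Volterra equation

$$\psi(z)=\psi(0)+\psi'(0)z+\int_0^z t\int_0^1\tau^{d-1}\big(F'(\tilde u)\psi+f\big)(\tau t)\,d\tau\,dt \tag{13}$$

continues $\psi$ to $\Pi$ and gives the same bound for $|\operatorname{Re}z|\le\alpha/2$. For any fixed $\rho_0>0$, Gronwall's inequality on vertical segments gives the bound at the remaining points with $\rho\ge\rho_0$.

Near $z_+$ we follow a ray $\zeta=te^{i\theta}$ inwards from $t=\rho_0$. For small $\rho_0$,

$$|\psi_{tt}|\le\big(s(s-1)+1\big)t^{-2}|\psi|+C|\psi_t|+\|f\|_{s+2}\,t^{-s-2}.$$

Choose $\rho_0$ so small that also $Cs\rho_0\le1/2$. Then take $B$ to be a multiple of $\|f\|_{s+2}$, with factor larger than $2$, so that

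$$|\psi|<Bt^{-s},\qquad|\psi_t|<sBt^{-s-1}$$

at $t=\rho_0$. As long as these inequalities hold, we have $|\psi_{tt}|<s(s+1)Bt^{-s-2}$, since $s>1$. They therefore persist as $t$ decreases. This proves (12).

*Contraction.* Put $E(w)=\varepsilon^2a_1(\varepsilon|\nabla|)F(\tilde u+w)$. Eq. (9) reads $\Delta(u_1+E(w_1))=F(u_1)$, and it holds if $w_1$ is a fixed point of

$$\Phi(w)=-E(w)+\mathcal L^{-1}\big[N(w)-F'(\tilde u)E(w)\big].$$

We have $\|\Phi(0)\|_s\le C_0\varepsilon^2/2$ for some $C_0$. On the ball $\|w\|_s\le C_0\varepsilon^2$ we have $|w|\le C_0\lambda^{-2}\rho^{2-s}$, so (10) applies for large $\lambda$.

Since $\varepsilon^2\rho^{-2}\le\lambda^{-2}$, the map $E$ has Lipschitz constant $C\lambda^{-2}$ in $\|\cdot\|_s$. The map $N$ has the same constant from $\|\cdot\|_s$ to $\|\cdot\|_{s+2}$. By (12), $\Phi$ is a contraction for large $\lambda$. ∎

Fix $\lambda$ large, and write $F_1=F(u_1)$ and $V=\mu^2-F'(u_1)$. By (10),

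$$\|F_1\|_s+\|V\|_2\le C. \tag{14}$$

The inequality for $\operatorname{Im}\sqrt t$ above shows that $w_1$ and $F_1$, as functions on $\mathbb R^d$, extend to the tube $|\operatorname{Im}x|\le0.9\beta$, where they decay like $|x|^{-J}$. Cauchy's estimates give $\|w_1\|_{X_2}=O(\varepsilon^2)$. A shift of contour shows that the Fourier transform of $F_1$ and its first three derivatives are $O(e^{-0.9\beta k})$.

By (9), $w_1$ satisfies the equation in Lemma 1 with $\mathcal E=(1-\chi(\varepsilon|\nabla|))F_1$. Let $u=\tilde u+w$ be the solution of (7) and put $\phi=u-u_1$. Since $0.9\cdot\frac34>\frac23$, estimate (8) gives

$$\|\phi\|_{X_2}\le Ce^{-2\beta p_0/(3\varepsilon)}. \tag{15}$$

### Step 3. The inner limit and its positivity

For $z=z_+-i\varepsilon Z$ with $\operatorname{Re}Z>\lambda$, define

$$w_1=-c\,\varepsilon^{2-s}W_\varepsilon(Z),\qquad F_1=c\,\varepsilon^{-s}g_\varepsilon(Z),\qquad V=\varepsilon^{-2}h_\varepsilon(Z).$$

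We use the following facts about Laplace transforms. Suppose that $\psi$ is analytic for $\operatorname{Re}Z>\lambda$ and $|\psi|\le C|Z|^{-\sigma}$ with $\sigma>1$. Then

$$\psi(Z)=\int_0^\infty e^{-pZ}\check\psi(p)\,dp,\qquad \check\psi(p)=\frac1{2\pi i}\int_{2\lambda-i\infty}^{2\lambda+i\infty}e^{pZ}\psi(Z)\,dZ .$$

The function $\check\psi$ is continuous and is $O(p^{\sigma-1})$ as $p\downarrow0$. Products correspond to convolutions on $[0,p]$. For every $\sigma>0$, the power $Z^{-\sigma}$ corresponds to $p^{\sigma-1}/\Gamma(\sigma)$.

**Lemma 3.** *As $\varepsilon\to0$, the functions $g_\varepsilon$ and $h_\varepsilon$ converge locally uniformly to functions $g$ and $h$ determined by $a$ and $s$. On $(0,p_0]$ we have $\check g(p)>0$ and $0\le\check h(p)\le Cp$.*

*Proof.* By Lemma 2, $|W_\varepsilon|\le C|Z|^{-s}$. Let $W$ be the limit of a subsequence, which exists by Montel's theorem. The number $Z^{s-2}W=O(\lambda^{-2})$ is small, so (3) shows that $g_\varepsilon$ and $h_\varepsilon$ converge to

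$$g=Z^{-s}f_s(Z^{s-2}W),\qquad h=Z^{-2}f_s'(Z^{s-2}W).$$

In particular, as $p\downarrow0$,

$$\check g(p)=\frac{p^{s-1}}{\Gamma(s)}\big(1+O(p^2)\big),\qquad \check h(p)=s(s-1)p+O(p^3).$$

We pass to the limit in $\Delta(w_1+E(w_1))=F_1-F(\tilde u)$. In the inner variable, $\varepsilon^2\Delta=-\partial_Z^2+O(\varepsilon)\partial_Z$, and $z_y$ becomes $Z-iy_1+O(\varepsilon)$ for fixed $y$. Dominated convergence in (11) gives

$$W''=g-Z^{-s}+\partial_Z^2\int\kappa(y)\,g(Z-iy_1)\,dy .$$

In Laplace variables this is

$$p^2\check W=a\,\check g-p^{s-1}/\Gamma(s). \tag{16}$$

*Uniqueness.* The difference $\psi$ of two solutions that are $O(|Z|^{-s})$ satisfies $p^2\check\psi=a\,(\check B*\check\psi)$, with a continuous function $\check B=s(s-1)p+O(p^3)$. Since

$$\int_0^p(p-q)q^{s-1}dq=\frac{p^{s+1}}{s(s+1)},$$

the supremum of $|\check\psi|/p^{s-1}$ over a short interval $(0,p_1]$ is at most $\frac{s-1}{s+1}+O(p_1^2)$ times itself. Thus $\check\psi$ vanishes near $0$, and then everywhere by Gronwall's inequality. Consequently the whole family converges. Also $W(Z)=\overline{W(\bar Z)}$, so all the Laplace preimages are real.

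*Positivity for $s=2m/(m-1)$.* Put $\sigma=(s-1)(s-2)>0$ and $U=Z^{2-s}/\sigma+W$. Then $g=\sigma^mU^m$ and $h=m\sigma^mU^{m-1}$. By (16), $\check U=a\check g/p^2$.

The function $\check g$ is positive near $0$. Suppose that it has a first zero $p_*\le p_0$. Then $\check U\ge0$ on $(0,p_*)$, and $\check U>0$ near $p_*/m\le p_0/2$. Hence $\check g(p_*)=\sigma^m\check U^{*m}(p_*)>0$, a contradiction. It follows also that $\check h=m\sigma^m\check U^{*(m-1)}\ge0$.

*Positivity for $1<s\le2$.* Put

$$P=\frac{Z^{1-s}}{s-1}-W',\qquad H=\frac hg=\frac{s(s-1)Z^{s-2}}{1+(s-1)(s-2)Z^{s-2}W}.$$

By (16), $\check P=a\check g/p$. Differentiation gives $-g'=HgP$ and $-H'=\frac{2-s}{s}H^2P$. Therefore

$$p\,\check g=\check H*\check g*\check P,\qquad p\,\check H=\frac{2-s}{s}\,\check H*\check H*\check P .$$

For $s<2$, both $\check g$ and $\check H$ are continuous for $p>0$ and positive near $0$. At the first zero of either of them both right-hand sides would be positive, so there is no such zero. For $s=2$, $\check H$ is twice the Dirac mass, and the first identity suffices. In both cases $\check h=\check H*\check g\ge0$. ∎

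### Step 4. Short-wave asymptotics

Multiplication by $V$ is represented by a kernel:

$$\widehat{V\phi}(k)=\int_0^\infty T(k,q)\hat\phi(q)\,dq,\qquad T(k,q)=\int_0^\infty V(r)\mathcal J(kr)\mathcal J(qr)\,dr .$$

Put $\beta_\varepsilon=\beta-2\lambda\varepsilon$ and $k_*=p_0/(2\varepsilon)$.

**Lemma 4.** *For $k\ge1$ and $q>0$,*

$$|\hat F_1|+|\partial_k\hat F_1|\le C\varepsilon^{1-s}e^{-\beta_\varepsilon k},\qquad |T|+|\partial_kT|\le C(1+|k-q|)\,e^{-\beta_\varepsilon|k-q|}. \tag{17}$$

*Uniformly for $k_*\le q\le k\le p_0/\varepsilon$,*

$$\begin{aligned}\hat F_1(k)&=\Lambda e^{-\beta k}\big[\check g(\varepsilon k)\cos(\alpha k+\varphi)+o(1)\big],\\ T(k,q)&=2\varepsilon^{-1}e^{-\beta(k-q)}\big[\check h(\varepsilon(k-q))\cos\alpha(k-q)+o(1)\big].\end{aligned} \tag{18}$$

*Proof.* Let $\mathcal H(t)=t^{1/2}H^{(1)}_\nu(t)$, so that $\mathcal J=\operatorname{Re}\mathcal H$ for $t>0$. In the closed first quadrant we have $|\mathcal J(t)|\le Ce^{\operatorname{Im}t}$. For $|t|\ge\beta/2$ in that quadrant [12],

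$$\mathcal H(t)=\sqrt{2/\pi}\,e^{i(t-\vartheta)}\big(1+O(|t|^{-1})\big),\qquad \mathcal J(t)=\sqrt{2/\pi}\cos(t-\vartheta)+O\big(|t|^{-1}e^{\operatorname{Im}t}\big),$$

and the derivatives obey the same upper bounds as the functions.

Both $\hat F_1$ and $T$ have the form $\operatorname{Re}\int_0^\infty f(z)z^{\nu+1}H_\nu^{(1)}(kz)\,dz$, with $f$ real, even and analytic in $\Pi$. Move the path to $[0,ib]\cup[ib,ib+\infty)$, where $\beta/2\le b\le\beta_\varepsilon$. The first segment gives a purely imaginary contribution, because $H^{(1)}_\nu(iy)=\frac{2}{\pi i}e^{-i\pi\nu/2}K_\nu(y)$. Hence

$$\hat F_1=\operatorname{Re}\int_{ib}^{ib+\infty}F_1\,z^{\frac{d-1}2}\mathcal H(kz)\,dz,\qquad T=\operatorname{Re}\int_{ib}^{ib+\infty}V\,\mathcal H(kz)\mathcal J(qz)\,dz .$$

If $q>k$, we exchange $k$ and $q$ in the second formula.

To obtain (17), use (14) with $b=\beta_\varepsilon$ for $\hat F_1$, and with $b=\beta_\varepsilon-\beta/(4+4|k-q|)$ for $T$. Differentiation in $k$ costs only a factor $|z|$.

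To obtain (18), take $b=\beta_\varepsilon$ and substitute $z=z_+-i\varepsilon Z$. Then $\operatorname{Re}Z=2\lambda$ and $e^{ikz}=e^{ikz_+}e^{\varepsilon kZ}$. Near $z_+$ we have $|g_\varepsilon|\le C|Z|^{-s}$ and $|h_\varepsilon|\le C|Z|^{-2}$. The part of the path at a fixed distance from $z_+$ has relative size $O(\varepsilon^{s-1})$ for $\hat F_1$ and $O(\varepsilon)$ for $T$. Dominated convergence and Lemma 3 produce the integrals that define $\check g$ and $\check h$, which gives (18). ∎

### Step 5. A Volterra equation for the amplitude

Let $Q=F(u_1+\phi)-F(u_1)-F'(u_1)\phi$ and

$$Y(k)=\big(1-\chi(\varepsilon k)\big)\hat F_1(k)-\int_0^\infty T(k,q)\hat\phi(q)\,dq+\hat Q(k). \tag{19}$$

Subtracting (9) from $L_\varepsilon u-F(u)=-Ae_\varepsilon$ gives

$$A=Y(k_\varepsilon),\qquad \hat\phi(q)=-\frac{Y(q)-Y(k_\varepsilon)\eta(q-k_\varepsilon)}{D(q)}. \tag{20}$$

Introduce the weight $\varpi(k)=\Lambda^{-1}e^{\beta\min(k,k_\varepsilon)}$, and set

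$$y=\varpi Y,\qquad \mathcal N=\sup_{k\ge k_*}\varpi\,(|Y|+|Y'|).$$

The number $\mathcal N$ is finite, because $Y$ is the transform of a function in $X_3$.

*A uniform bound.* We multiply (19), and its derivative in $k$, by $\varpi(k)$ for $k\ge k_*$, and estimate each term. The first term is $O(1)$ by (17). The last term is exponentially small, because $\|Q\|_{X_3}\le Ce^{-4\beta p_0/(3\varepsilon)}$ by (15).

For the integral, note that (17) implies

$$\frac{\varpi(k)}{\varpi(q)}\big(|T|+|\partial_kT|\big)\le C(1+k_\varepsilon-q)\qquad\text{for } q\le\min(k,k_\varepsilon). \tag{21}$$

Put $k'=\min(k,k_\varepsilon-1)$ and split the integral into three ranges.

1. For $q\le k_*$, estimates (15) and (21) give a contribution $O\big(\varepsilon^{-1}e^{(\frac12-\frac23)\beta p_0/\varepsilon}\big)=o(1)$.

2. For $k_*\le q\le k'$ we have $\hat\phi=-Y/D$ and $D(q)\ge C^{-1}\varepsilon^{-1}(k_\varepsilon-q)$. By (21), the contribution is at most $C\varepsilon\int_{k_*}^{k'}|y(q)|\,dq$.

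3. For $q\ge k'$ we have $\varpi(k)/\varpi(q)\le e^\beta$. Formula (20) gives $\varpi|\hat\phi|\le C\varepsilon\mathcal N$, by the mean value theorem when $|q-k_\varepsilon|\le1$. By (17), the contribution is $O(\varepsilon\mathcal N)$.

The interval in the second range has length $O(1/\varepsilon)$. Gronwall's inequality therefore gives $\mathcal N\le C(1+\varepsilon\mathcal N)$, and so $\mathcal N\le C$ for small $\varepsilon$.

*The limit.* We now know that only the first term of (19) and the second range contribute more than $o(1)$ to $y$. Define

$$\mathcal K(p,p')=\frac{\check h(p-p')}{\ell(p')},\qquad \frac{p_0}2\le p'\le p\le p_0,\quad p'<p_0 .$$

This kernel is continuous and nonnegative. It is also bounded, since $\check h(p-p')\le C(p_0-p')$.

On the second range, the function $\varepsilon^{-1}T(k,q)e^{\beta(k-q)}/D(q)$ is uniformly bounded. By (18), it differs from $2\mathcal K(\varepsilon k,\varepsilon q)\cos\alpha(k-q)$ by $o(1)$ whenever $\varepsilon q$ stays away from $p_0$. Hence, uniformly for $k_*\le k\le p_0/\varepsilon$,

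$$\begin{aligned}y(k)={}&\big(1-\chi(\varepsilon k)\big)\check g(\varepsilon k)\cos(\alpha k+\varphi)\\&+2\varepsilon\int_{k_*}^k\mathcal K(\varepsilon k,\varepsilon q)\cos\alpha(k-q)\,y(q)\,dq+o(1).\end{aligned} \tag{22}$$

Let $\Psi$ be the continuous solution on $[p_0/2,p_0]$ of

$$\Psi(p)=\big(1-\chi(p)\big)\check g(p)+\int_{p_0/2}^p\mathcal K(p,p')\Psi(p')\,dp' .$$

By Lemma 3, every term of its Neumann series is nonnegative. Therefore

$$S:=\Psi(p_0)\ge\check g(p_0)>0 .$$

The function $\Psi(\varepsilon k)\cos(\alpha k+\varphi)$ also satisfies (22). Indeed,

$$2\cos\alpha(k-q)\cos(\alpha q+\varphi)=\cos(\alpha k+\varphi)+\cos(\alpha k-2\alpha q-\varphi),$$

and the last cosine contributes $o(1)$ by the Riemann–Lebesgue lemma. This is uniform in $k$, because the functions $p'\mapsto\mathcal K(p,p')\Psi(p')\mathbf 1_{p'<p}$ form a compact subset of $L^1$.

Gronwall's inequality now gives $y(k)=\Psi(\varepsilon k)\cos(\alpha k+\varphi)+o(1)$. Finally, $y(k_\varepsilon)=y(p_0/\varepsilon)+O(\varepsilon)$, since $\mathcal N\le C$. Together with $A=Y(k_\varepsilon)$, this proves (5).

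The constant $S$ was built from $\ell$, $s$ and $\chi$. It does not depend on $\chi$, because $A$ does not. The theorem is proved. ∎

## Examples

The first three examples, with their explicit limiting profiles, are those of [1]. The fourth is multidimensional. All phases are given modulo $\pi$.

*Example 1.* Travelling waves of the fifth-order KdV equation satisfy

$$\varepsilon^2u''''+u''-u+\sigma u^2-u^3=0,\qquad \sigma>3/\sqrt2 .$$

Here $\ell=p^2-p^4$ and $p_0=1$. The limiting soliton is

$$\tilde u=\frac{3}{\sqrt{\sigma^2-9/2}\,\cosh z+\sigma}.$$

It has simple poles with $\alpha=\operatorname{arctanh}\big(3/(\sqrt2\sigma)\big)$ and $\beta=\pi$, and $\tilde u\sim-i\sqrt2/\zeta$. Thus $s=3$, $c=2\sqrt2\,i$ and $\varphi_0=0$. Solitons exist for a sequence with $\alpha/\varepsilon_n=n\pi+o(1)$.

Up to scaling, this is the case proved in [5], where the remainder is estimated as $O(1/\log n)$. Our theorem gives the same law, with $\alpha p_0$ in place of $\alpha$, for every dispersion satisfying (a).

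*Example 2.* Consider the nonlocal double sine-Gordon equation

$$u_{tt}=K_\varepsilon*u_{xx}-\sin u-2a\sin2u,\qquad a>0,\qquad K_\varepsilon(x)=\varepsilon^{-1}K(x/\varepsilon).$$

The sign of the nonlinearity is the one that matches the limiting kink in [1]. Suppose that the Fourier transform $\hat K$ is real, even and smooth, with bounded derivatives. Suppose also that $\hat K(0)=1$, $\hat K'<0$ on $(0,\infty)$ and $\hat K(\infty)=0$. The Kac–Baker kernel, with $\hat K=(1+p^2)^{-1}$, and the Gaussian kernel both qualify.

For waves of velocity $v\in(0,1)$, the function $u-\pi$ satisfies (1) with

$$\ell=\frac{p^2(\hat K(p)-v^2)}{1-v^2},\qquad F(u)=\frac{2a\sin2u-\sin u}{1-v^2},\qquad \mu^2=\frac{1+4a}{1-v^2}.$$

Assumption (a) holds, with $\hat K(p_0)=v^2$. The limiting kink and its singularities are

$$\tilde u=2\arctan\frac{\sinh\mu z}{\sqrt{1+4a}},\qquad \alpha=\frac{\operatorname{arccosh}(1+8a)}{2\mu},\qquad \beta=\frac{\pi}{2\mu}.$$

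The function $e^{i\tilde u}$ has a simple zero at $z_+$. Hence $s=2$, $c=-i$ and $\varphi_0=\pi/2$. For every $a$, $v$ and kernel as above, travelling $2\pi$-kinks exist for a sequence with

$$\alpha p_0/\varepsilon_n=\big(n+\tfrac12\big)\pi+o(1).$$

For the Kac–Baker kernel $p_0=\sqrt{1-v^2}/v$, and this is the law predicted in [1].

*Example 3.* Travelling waves of the cubic–quintic Klein–Gordon lattice satisfy

$$v^2u''=\varepsilon^{-2}\big(u(x+\varepsilon)-2u(x)+u(x-\varepsilon)\big)+u(1-u^2)(1+\gamma u^2),\qquad\gamma>0 .$$

This is (1) with

$$\ell=\frac{4\sin^2(p/2)-v^2p^2}{1-v^2},\qquad F=-\frac{u(1-u^2)(1+\gamma u^2)}{1-v^2},\qquad \mu^2=\frac{2(1+\gamma)}{1-v^2}.$$

Assumption (a) holds for $v_0<v<1$, where $v_0=\max_{q\ge\pi}|\sin q|/q\approx0.217$. The limiting kink and its singularities are

$$\tilde u=\frac{\sinh(\mu z/2)}{\sqrt{\sinh^2(\mu z/2)+3(1+\gamma)/(3+\gamma)}},\qquad \alpha=\frac1\mu\operatorname{arccosh}\frac{3+5\gamma}{3+\gamma},\qquad \beta=\frac\pi\mu .$$

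Here $\tilde u\sim B\zeta^{-1/2}$ and $s=5/2$. The profile is real on the half-line $z_++(0,\infty)$, where $\arg\zeta=\pi/2$. So $\arg c=\pi/4$ and $\varphi_0=3\pi/4$. For every $\gamma>0$ and $v\in(v_0,1)$, the lattice has exact travelling kinks for a sequence of spacings with

$$\alpha p_0/\varepsilon_n=\big(n+\tfrac34\big)\pi+o(1),$$

as predicted in [1].

*Example 4.* Consider the cubic–quintic Schrödinger equation with fourth-order dispersion (see [13] for equations of this type),

$$i\psi_t+\Delta\psi+\varepsilon^2\Delta^2\psi+|\psi|^2\psi-|\psi|^4\psi=0,\qquad x\in\mathbb R^d. \tag{23}$$

Standing waves $\psi=e^{i\omega t}u$ satisfy (1) with $\ell=p^2-p^4$ and $F=\omega u-u^3+u^5$. Every frequency $\omega>0$ lies in the continuous spectrum.

**Corollary.** *Let $d\ge2$, and let $\omega<3/16$ be sufficiently close to $3/16$. Then (23) has radial embedded solitons of frequency $\omega$ for a sequence $\varepsilon_n\to0$ with*

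$$\frac{\alpha}{\varepsilon_n}=n\pi+\frac{(d+2)\pi}{4}-\frac{d-1}2\arctan\frac\beta\alpha+o(1).$$

*Here $\alpha+i\beta$ is the singularity of the ground state described below. The same holds, with $\alpha p_0/\varepsilon_n$ on the left, for any dispersion satisfying (a).*

*Proof.* We use Theorems 2 and 4 of Lewin and Rota Nodari [14]. For $0<\omega<3/16$ the limiting equation has a unique positive radial solution $\tilde u$ that decays at infinity, and $\ker\mathcal L$ is spanned by the derivatives $\partial_{x_j}\tilde u$. This gives (b). Moreover, as $\omega\to3/16$ there are radii $r_\omega\to\infty$ such that

$$\sup_{r\ge0}|\tilde u(r)-U(r-r_\omega)|\to0,\qquad U(r)=\Big[\tfrac43\big(1+e^{\sqrt3\,r/2}\big)\Big]^{-1/2}.$$

Elliptic estimates bound $\tilde u''$ uniformly, so the first derivatives also converge uniformly. It remains to verify (c).

*Away from the singularity.* The nearest singularity of $U$ in the upper half-plane is $i\beta_*$, with $\beta_*=2\pi/\sqrt3$. Fix a small $\delta>0$. Let $\Omega$ be the half-strip $\operatorname{Re}z\ge0$, $0\le\operatorname{Im}z\le\beta_*+\delta$, with the box

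$$|\operatorname{Re}z-r_\omega|<\delta,\qquad \operatorname{Im}z>\beta_*-\delta$$

removed. For $\omega$ near $3/16$, the profile $\tilde u$ continues to $\Omega$, and it is close there to $U(z-r_\omega)$, together with its first derivative. This follows from continuous dependence in the equation $u''+(d-1)u'/z=F(u)$:

- For $\operatorname{Re}z\ge r_\omega/2$, integrate along vertical segments. The coefficient $(d-1)/z$ tends to zero.
- For $1\le\operatorname{Re}z\le r_\omega/2$, do the same and compare with $\sqrt3/2$, which is an equilibrium at $\omega=3/16$.
- For $\operatorname{Re}z\le1$, make the same comparison in the nonlinear version of (13).

*Near the singularity.* Put $t=\tilde u^{-2}$, $P=dt/dz$ and $\Theta=P^2-4/3$. With $t$ as the independent variable, the equation becomes

$$t\frac{d\Theta}{dt}=3\Theta+4t-4\omega t^2-\frac{2(d-1)}{z}\,tP,\qquad \frac{dz}{dt}=\frac1P. \tag{24}$$

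Let $P_0=-2/\sqrt3$ and $z_1=r_\omega+i(\beta_*-\delta)$. For $\omega$ close enough to $3/16$, the values at $z_1$ are $t_1=-i\delta P_0+O(\delta^2)$ and $P=P_0+O(\delta)$. Here and below the constants do not depend on $\delta$ or $\omega$.

Continue the solution of (24) to the sector $0<|t|\le10|t_1|$, $|\arg(t/t_1)|\le3\pi/4$, first along a circular arc and then along a ray. As long as $|P-P_0|\le1/2$ and $|z|\ge1$,

$$\Theta(t)=t^3\Big[t_1^{-3}\Theta(t_1)+\int_{t_1}^tO(|\tau|^{-3})\,d\tau\Big]=O(|t|).$$

For small $\delta$ the solution therefore exists in the whole sector, and

$$z(t)=z_++t/P_0+O(|t|^2),\qquad z_+=r_\omega+i\beta_*+O(\delta^2).$$

Let $z$ lie in the half-disc $0<|z-z_+|\le3\delta$, $\operatorname{Im}z\le\operatorname{Im}z_+$. Apply Rouché's theorem on the disc $|t-P_0(z-z_+)|\le|P_0||z-z_+|/4$. It gives an analytic inverse $t(z)\sim P_0(z-z_+)$.

The function $t(z)^{-1/2}$ agrees with $\tilde u$ near $z_1$, and hence on the connected intersection of the half-disc with $\Omega$. The half-disc and $\Omega$ cover the half-strip $\operatorname{Re}z\ge0$, $0\le\operatorname{Im}z\le\operatorname{Im}z_+$, apart from the point $z_+$.

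By symmetry, (c) holds with $z_+=\alpha+i\beta$ and $\tilde u\sim B\zeta^{-1/2}$, where $B^{-2}=2i/\sqrt3$. Thus $s=5/2$ and $\arg c=-\pi/4$. Formula (4) gives the stated phase. ∎

## Conclusion

A symmetric pair of nearest singularities produces infinitely many embedded solitons or kinks for every dispersion of class (a), for the singularities of class (c), and in every dimension. The Stokes constant cannot vanish because the dispersion keeps one sign below the resonance, which makes the Volterra kernel nonnegative. The locations of the embedded waves are fixed by $p_0$ and by the position and leading coefficient of the singularity.

The theorem concerns symmetric waves close to $\tilde u$ and a single resonance. It gives no rate for the remainder in (6), and it does not show that each $n$ corresponds to only one value of $\varepsilon$. Simple poles of $F$, which occur in saturable media and correspond to the borderline case $s=1$, are not covered. The stability of the waves is also left open.
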